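\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\Ric}{\operatorname{Ric}}

\title[A short existence proof for FBMHs in locally wedge-shaped manifolds]{A short proof of the existence of free boundary minimal hypersurfaces in locally wedge-shaped manifolds}
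\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazurowski and Wang proved that a compact locally wedge-shaped manifold of dimension $3\le n+1\le 6$ contains a free boundary minimal hypersurface of class $C^{2,\alpha}$ up to its edge, provided the wedge angles are acute, or are right angles satisfying a compatibility condition. We give a short proof that uses neither the Almgren--Pitts theory nor any other min-max theorem. It rests on an elementary alternative for the perimeter: either some nontrivial set is minimizing in every small ball, or there are local minimizers of definite size in the complements of arbitrarily small balls.
\end{abstract}

\maketitle

\section{Introduction}

A hypersurface is minimal if its area does not change to first order when it is deformed. Many manifolds contain no area minimizer, and there one has to look for saddle points. These are much harder to construct than minimizers, mainly because their regularity is harder to prove.

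\subsection{Closed minimal hypersurfaces}
By the work of Almgren \cite{Alm}, Pitts \cite{Pitts} and Schoen--Simon \cite{SS}, every closed manifold of dimension $3\le n+1\le 7$ contains a smooth embedded minimal hypersurface. The proof pulls a sequence of sweepouts tight, extracts an almost minimizing varifold by a combinatorial argument, and identifies this varifold with a chain of smooth replacements. De Lellis and Tasnady \cite{DT} gave a shorter version of this scheme. Guaraco \cite{Gua} found another proof, based on the Allen--Cahn equation and the regularity theory of its stable interfaces.

\subsection{Free boundary minimal hypersurfaces}
Li and Zhou \cite{LZ} extended the Almgren--Pitts theory to compact manifolds with arbitrary smooth boundary, using the curvature estimates of Guang--Li--Zhou \cite{GLZ}. Their hypersurfaces may touch the ambient boundary at interior points. Bellettini, Li, Parise and Sarnataro \cite{BLPS} recently removed the upper bound on the dimension, allowing a singular set of codimension seven.

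\subsection{Locally wedge-shaped manifolds}
Minimal surfaces in a Euclidean wedge were studied by Hildebrandt and Sauvigny, starting with \cite{HS}. Edelen and Li proved an Allard-type theorem in locally polyhedral domains \cite{EL}. More recently they developed a $C^2$ theory for Neumann problems in non-obtuse polyhedra \cite{EL2}.

Following Mazurowski and Wang \cite{MW1,MW2}, we call a Riemannian manifold $M^{n+1}$ \emph{locally wedge-shaped} if it is smoothly modeled near each point on $\R^{n+1}$, on a half-space, or on a convex wedge. Points of the last kind form the \emph{edge} $\bd^EM$, along which two faces $\bd^\pm M$ meet at an angle $\theta$. We write $h_\pm$ for the second fundamental forms of these faces with respect to their outward normals, and $\eta_\pm$ for their outward co-normals along the edge.

An embedded locally wedge-shaped hypersurface $\Sigma\subset M$ is \emph{almost properly embedded} if $\bd\Sigma\subset\bd M$ and $\bd^E\Sigma\subset\bd^EM$. It is a \emph{free boundary minimal hypersurface} (FBMH) if, in addition, it has zero mean curvature and its co-normal at each of its face points is normal to a face of $M$.

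\subsection{Main results}
We give a new proof of the following theorem.

\begin{theorem}[{Mazurowski--Wang \cite[Theorem 1.1]{MW2}}]\label{thm:main}
Let $M^{n+1}$ be a compact locally wedge-shaped manifold with $3\le n+1\le 6$. Suppose that each component of $\bd^EM$ satisfies one of the conditions
\begin{align}
&\theta<\pi/2\ \text{ everywhere};\tag{$\dagger$}\label{dag}\\
&\theta\equiv\pi/2\ \text{ and }\ h_+(\eta_+,v)=h_-(\eta_-,v)\ \text{ for all $v$ tangent to the edge}.\tag{$\ddagger$}\label{ddag}
\end{align}
Then $M$ contains a nonempty, compact, almost properly embedded FBMH which is smooth away from its edge and $C^{2,\alpha}$ up to its edge.
\end{theorem}

The proof in \cite{MW2}, the only one we know of, adapts the whole Almgren--Pitts scheme. It also relies on the regularity theorems of \cite{Pitts,SS,LZ} away from the edge, and on the curvature estimates of \cite{MW1}. We replace the scheme by the following statement, whose proof uses only basic properties of the relative perimeter $P$. Here $\Sigma_E$ is the support of the perimeter measure of a set $E$; see Section \ref{sec:sets} for the terminology.

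\begin{theorem}\label{thm:alt}
Let $M$ be a compact connected locally wedge-shaped manifold. There are $W,\rho>0$ such that, for every $r\in(0,\rho)$, some set $E\subset M$ has one of the following properties.
\begin{itemize}
\item[(A)] $P(E)\le W$, and there is $x\in M$ such that $E$ is an $L^1$-local minimizer in $M\setminus\overline{B}_r(x)$ and $\Sigma_E\not\subset B_\rho(x)$.
\item[(B)] $P(E)=W$, and $E$ is minimizing in every ball of radius $r$.
\end{itemize}
\end{theorem}

If (B) holds for some $r$, then $\Sigma_E$ is the required hypersurface, by the regularity of \emph{minimizers}. Otherwise we let $r\to0$ in (A). This gives a stable FBMH in the complement of a point, and the point is removable.

Thus we need no discrete homotopies, interpolation, pull-tight, almost minimizing varifolds or replacements. The Fermi-type distance function and the maximum principle for varifolds constructed in \cite{MW2} are not needed either. Apart from textbook material and the pointwise Simons and Kato inequalities, we quote one result: the Allard-type theorem of \cite{EL}, which \cite{MW2} also uses. The curvature estimates and the regularity at the edge are proved here.

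\begin{remark}
We have not found Theorem \ref{thm:alt} in the literature, even for closed manifolds, but it has several precursors. Detecting a saddle point by the connectedness of compact sublevel sets goes back to Morse--Tompkins \cite{MT} and Shiffman \cite{Shi}. Giving up control in one small ball is an idea of Pitts \cite{Pitts}. Alternatives between a stable hypersurface and one realizing the width appear in Mazet--Rosenberg \cite{MR} and Song \cite{Song}. Closest in spirit is the work of Chodosh, Liokumovich and Spolaor \cite{CLS}, who derive one-sided minimizing properties of min-max hypersurfaces by cutting and pasting sets of finite perimeter. The papers \cite{MR,Song,CLS} all take the Almgren--Pitts regularity theory as an input.
\end{remark}

\subsection{Further directions}
The bound $n\le5$ enters only through Theorem \ref{thm:bernstein}, so extending that theorem to $n=6$ would extend Theorem \ref{thm:main} too. Our construction is a one-parameter method, and in case (A) it does not identify the area of the limit with $W$. It therefore does not replace the multi-parameter theory that is also developed in \cite{MW2}. We do not know whether it can be adapted to higher widths.

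\subsection{Outline}
Section \ref{sec:prelim} fixes notation and states the facts we quote. Section \ref{sec:minmax} proves Theorem \ref{thm:alt}.

The remaining sections use known methods. Section \ref{sec:stable} contains the curvature estimates. As in \cite{MW1}, we combine the argument of Schoen--Simon--Yau \cite{SSY} with local reflection, and then blow up as in \cite{GLZ}. We work with the scale-invariant integral $\int|A|^n$ and allow a singular point, so that a single Bernstein theorem covers all our blow-up arguments. In Section \ref{sec:reg} we prove the regularity of minimizers by Federer's dimension reduction, remove a point singularity along the lines of \cite{Pitts} and \cite[Section 5.3]{MW2}, and deduce Theorem \ref{thm:main}. Appendix \ref{sec:elliptic} proves the $C^{2,\alpha}$ estimate of \cite[Appendix C]{MW2} by Campanato's method, for all dimensions and both angle conditions at once.

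\section{Preliminaries}\label{sec:prelim}

We may assume that $M$ is connected. Its intrinsic open balls are denoted by $B_r(x)$, and Euclidean balls about the origin by $\mB_r$. Open subsets of $M$ may meet $\bd M$. Outside Section \ref{sec:minmax}, the hypotheses of Theorem \ref{thm:main} are in force.

\subsection{Notation for locally wedge-shaped manifolds}
A \emph{model cone} is a set $\Omega=\bigcap_{i\in I}H_i\subset\R^{n+1}$, where $I\subset\{+,-\}$ and the $H_i$ are closed half-spaces with $0\in\bd H_i$. If $|I|=2$, we require its angle to lie in $(0,\pi/2]$. Its \emph{faces} are the sets $\Omega\cap\bd H_i$. For $J\subset I$ put
\[
\Omega_J=\bigcap_{i\in J}H_i\supset\Omega,\qquad \Omega_\emptyset=\R^{n+1}.
\]
A \emph{chart at $p$} identifies a neighborhood of $p$ in $M$ with some $\Omega\cap\mB_R$, so that $p=0$, the metric $g$ extends smoothly to $\mB_R$, and $g(0)$ is the Euclidean metric $\delta$. We let $N_i$ be the outward $g$-unit normal of $\bd H_i$ and set $h_i(v,w)=\langle\nabla_vN_i,w\rangle$. Along the edge, $\langle N_+,N_-\rangle=-\cos\theta\le0$.

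Conditions \eqref{dag} and \eqref{ddag} are invariant under scaling, and a flat model wedge satisfies one of them. The definitions below apply to model cones as well as to $M$.

\subsection{Almost properly embedded FBMHs}
It is convenient to describe FBMHs as local graphs.

\begin{definition}\label{def:fbmh}
Let $U\subset M$ be open. A relatively closed set $\Sigma\subset U$ is a \emph{FBMH in $U$} if the following holds in a chart at each $p\in\Sigma$. There are $J\subset I$, a unit vector $\nu$ orthogonal to $N_i(0)$ for all $i\in J$, and a $C^{2,\alpha}$ function $u$ with $u(0)=0$ and $Du(0)=0$, such that near $p$
\begin{equation}\label{eq:graph}
\Sigma=\{x+u(x)\nu:\ x\in\Omega_J\cap\nu^\perp\}.
\end{equation}
Moreover, $\Sigma$ has zero mean curvature and meets $\bd H_i$ orthogonally for each $i\in J$. The faces indexed by $J$ are called \emph{active} at $p$. We call $\Sigma$ \emph{proper} if $J=I$ at every point.
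\end{definition}

The points with $|J|=0,1,2$ are the interior, face and edge points of $\Sigma$. Classical elliptic theory shows that $\Sigma$ is smooth at points of the first two kinds. Hence a nonempty FBMH in $M$, in this sense, has all the properties asserted in Theorem \ref{thm:main}.

The angle condition implies that
\begin{equation}\label{eq:active}
\nu\perp N_i\ \text{ if the face $i$ is active at $p$},\qquad \nu=\pm N_i\ \text{ if it is inactive at $p$}.
\end{equation}
Indeed, let $i\in I\setminus J$, and let $N_i'$ be the projection of $N_i$ to $\nu^\perp$. The tangent cone $T_p\Sigma=\Omega_J\cap\nu^\perp$ lies in $H_i$. If $J=\emptyset$, this forces $N_i'=0$. If $J=\{j\}$, it forces $N_i'=cN_j$ with $c\ge0$, while $c=\langle N_i,N_j\rangle\le0$.

Let $A$ be the second fundamental form of $\Sigma$ and $\nu$ a local unit normal. We call $\Sigma$ \emph{stable} if
\begin{equation}\label{eq:stable}
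\int_\Sigma\big(|A|^2+\Ric(\nu,\nu)\big)f^2+\int_{\bd\Sigma}h_i(\nu,\nu)f^2\le\int_\Sigma|\nabla f|^2
\end{equation}
for all compactly supported Lipschitz functions $f$ on $\Sigma$, where $i$ denotes the active face. We use this definition whether or not $\Sigma$ is two-sided. The edge of $\Sigma$ has codimension two, so it has zero capacity by the logarithmic cut-off. It therefore suffices to check \eqref{eq:stable} for smooth $f$ vanishing near the edge.

\subsection{Stationary varifolds with free boundary}
A rectifiable $n$-varifold $V$ is \emph{stationary with free boundary} if its first variation vanishes on all compactly supported vector fields tangent to the faces. Every FBMH has this property.

In a chart, the radial fields $\varphi(|x|)x$ are tangent to the faces, and $g=\delta+O(|x|)$. Testing with them as in \cite[\S17]{Simon} shows that
\begin{equation}\label{eq:mono}
s\mapsto e^{Cs}s^{-n}\|V\|(\mB_s)\quad\text{is nondecreasing for small $s$.}
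\end{equation}
If $g=\delta$, then $C=0$, and the ratio is constant only if $x$ is tangent to $V$ almost everywhere.

The same computation applies about any center $y$, using the norm $g(y)$, until the ball reaches a face not containing $y$. At that radius we move the center to this face or to the edge, and enlarge the ball by a bounded factor. This happens at most twice. So there are $C,t_0>0$, depending only on $M$, such that
\begin{equation}\label{eq:growth}
s^{-n}\|V\|(B_s(y))\le Ct^{-n}\|V\|(B_t(y)),\qquad 0<s<t\le t_0,
\end{equation}
whenever $V$ is stationary with free boundary in $B_t(y)$.

The next theorem is due to Allard \cite{All} in the interior, to Gr\"uter--Jost \cite{GJ} at a face, and to Edelen--Li at an edge.

\begin{theorem}[{\cite[Theorems 1.1 and 3.1, and Section 8]{EL}}]\label{thm:allard}
Let $\Omega$ be a model cone and $g$ a smooth metric on $\mB_R$ with $g(0)=\delta$. Let $V$ be an integral $n$-varifold in $\Omega\cap\mB_R$ which is stationary with free boundary and has $\|V\|(\bd\Omega)=0$. Suppose that a sequence of blow-ups of $V$ at $0$ converges to $\Omega\cap\nu^\perp$ with multiplicity one, where $\nu\perp N_i(0)$ for all $i\in I$. Then near $0$ the support of $V$ is the graph of a $C^{1,\beta}$ function over $\Omega\cap\nu^\perp$, for some $\beta>0$.
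\end{theorem}

By the constancy theorem, the graph is itself stationary. Theorem \ref{thm:schauder} then shows that it is a proper FBMH near $0$.

\subsection{Sets of finite perimeter}\label{sec:sets}
We refer to \cite{Maggi} for background. Sets are identified up to null sets and given the $L^1$ distance $|E\sd F|$. Let $\mu_E$ be the perimeter measure of $E$ in $\interior(M)$, regarded as a measure on $M$. Put
\[
P(E)=\mu_E(M),\qquad \Sigma_E=\spt\mu_E,\qquad \cC_L=\{E: P(E)\le L\}.
\]
The perimeter is lower semicontinuous. Since $\bd M$ is Lipschitz, each $\cC_L$ is compact.

We need one cut-and-paste fact. Suppose that $E_k\to E$, and that $F=E$ outside $B_{s_0}(y)$, all these sets having finite perimeter. After passing to a subsequence, for almost every $s>s_0$ the ball $B=B_s(y)$ satisfies
\begin{equation}\label{eq:glue}
P\big((F\cap B)\cup(E_k\setminus B)\big)\le\mu_F(B)+\mu_{E_k}(M\setminus B)+o(1).
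\end{equation}
Indeed, the error is $\mH^n((E_k\sd E)\cap\bd B)$, and its integral in $s$ is at most $|E_k\sd E|$ by the coarea formula.

\begin{definition}
Let $U\subset M$ be open. A set $E$ is \emph{minimizing in $U$} if $P(E)\le P(F)$ whenever $E\sd F\Subset U$. It is an \emph{$L^1$-local minimizer in $U$} if there is $\eps>0$ such that $P(E)\le P(F)$ whenever $E\sd F\Subset U$ and $|E\sd F|<\eps$.
\end{definition}

An $L^1$-local minimizer in $U$ is minimizing in all sufficiently small balls in $U$. Its reduced boundary is stationary with free boundary in $U$.

\section{The min-max construction}\label{sec:minmax}

In this section we prove Theorem \ref{thm:alt}. The angle conditions and the upper bound on the dimension play no role.

\subsection{Separations and the width}
Cover $M$ by finitely many sets $O_1,\dots,O_m$, each of the form $\Omega\cap\mB_R$ in a chart defined on $\Omega\cap\mB_{2R}$. Take $R$ so small that $2g+x^k\bd_kg\ge0$ on $\mB_{2R}$. Then $t^2g(tx)$ is nondecreasing in $t\in[0,1]$, so the dilations $x\mapsto tx$ do not increase length or area. Hence, for $F\subset O_j$,
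\begin{equation}\label{eq:contract}
(tF)_{t\in[0,1]}\ \text{ is a continuous path from $\emptyset$ to $F$ with }P(tF)\le P(F).
\end{equation}
The set $\interior(M)\setminus O_j$ is connected, because $\interior(M)$ and the collar $\interior(\Omega)\cap(\mB_{2R}\setminus\mB_R)$ are connected. Fix $\rho>0$ such that every ball $B_\rho(x)$ lies in some $O_j$.

\begin{definition}
A \emph{separation at level $L\ge0$} is a continuous map $\tau\colon\cC_L\to\{0,1\}$ with $\tau(\emptyset)=0$ and $\tau(M)=1$.
\end{definition}

\begin{lemma}\label{lem:width}
There is $W\in(0,\infty)$, called the width, such that a separation at level $L$ exists if and only if $L<W$.
\end{lemma}

\begin{proof}
There is a separation at level $0$, since $\cC_0=\{\emptyset,M\}$. A separation restricts to every lower level. It also extends to a slightly higher level. Indeed, its two fibers in $\cC_L$ are compact, so they are a distance $d>0$ apart. By compactness and lower semicontinuity, $\cC_{L+\eps}$ lies within distance $d/3$ of $\cC_L$ when $\eps$ is small, and we give each set the value of the nearer fiber.

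Finally, the sets $O_1\cup\dots\cup O_{j-1}\cup tO_j$ form a path from $\emptyset$ to $M$ with perimeter at most $\sum_jP(O_j)$. So there is no separation at that level.
\end{proof}

\begin{lemma}\label{lem:small}
Let $\tau$ be a separation at level $L$, and let $F\in\cC_L$ satisfy $\Sigma_F\subset O_j$. Then $\chi_F=\tau(F)$ almost everywhere on $M\setminus O_j$.
\end{lemma}

\begin{proof}
The function $\chi_F$ is constant on the connected set $\interior(M)\setminus O_j$. If the constant is $0$, then \eqref{eq:contract} joins $F$ to $\emptyset$ in $\cC_L$. If it is $1$, then \eqref{eq:contract}, applied to the complement, joins $F$ to $M$ in $\cC_L$.
\end{proof}

\subsection{Existence of local minimizers}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
Fix $r\in(0,\rho)$ and suppose that no set satisfies (A). This means that, for all $x\in M$,
\begin{equation}\label{eq:notA}
F\in\cC_W\ \text{ is an $L^1$-local minimizer in }M\setminus\overline B_r(x)\quad\Longrightarrow\quad\Sigma_F\subset B_\rho(x).
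\end{equation}

\smallskip
{\bf Step 1.} \emph{Let $\tau,\tau'$ be separations at a level $L<W$, and let $x\in M$. If $F,F'\in\cC_L$ agree outside $\overline B_r(x)$, then $\tau(F)=\tau'(F')$.}

Let $Z\subset\cC_L\times\cC_L$ be the set of pairs $(F,F')$ which agree outside $\overline B_r(x)$ and have $\tau(F)\ne\tau'(F')$. It is compact. Suppose it is nonempty, and choose $(F,F')\in Z$ with $P(F)$ least.

We claim that $F$ is an $L^1$-local minimizer in $M\setminus\overline B_r(x)$. Let $G\sd F\Subset M\setminus\overline B_r(x)$ and $P(G)<P(F)$. Make the same change to $F'$: let $G'$ equal $F'$ on $\overline B_r(x)$ and $G$ elsewhere. Then
\[
P(G')-P(F')=P(G)-P(F)<0,\qquad |G'\sd F'|=|G\sd F|.
\]
In particular $G,G'\in\cC_L$. If $|G\sd F|$ is small enough, the continuity of $\tau$ and $\tau'$ gives $(G,G')\in Z$, contrary to the choice of $F$. This proves the claim.

By \eqref{eq:notA} we have $\Sigma_F\subset B_\rho(x)$, and hence also $\Sigma_{F'}\subset B_\rho(x)$. Choose $O_j\supset B_\rho(x)$. Since $F=F'$ outside $O_j$, Lemma \ref{lem:small} gives $\tau(F)=\tau'(F')$, a contradiction.

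\smallskip
Taking $F=F'$ in Step 1 shows that the separation at each level is unique. So the separations fit together to a map
\[
\tau\colon\{P<W\}\to\{0,1\}.
\]
It is continuous on each $\cC_L$ with $L<W$, and it takes the same value on any two sets which differ only in a ball of radius $r$. Let $K_i\subset\cC_W$ be the closure of $\tau^{-1}(i)$.

\smallskip
{\bf Step 2.} \emph{There is a set $E\in K_0\cap K_1$.}

Suppose that $F\in\cC_W\setminus(K_0\cup K_1)$. Then $F$ is not a limit of sets of perimeter less than $W$. So $P(F)=W$, and $F$ is an $L^1$-local minimizer in $M$. By \eqref{eq:notA}, the nonempty set $\Sigma_F$ lies in $B_\rho(x)$ for every $x$. This is impossible, since no ball of radius $\rho$ is all of $M$.

Therefore $\cC_W=K_0\cup K_1$. If these two closed sets were disjoint, they would define a separation at level $W$, contrary to Lemma \ref{lem:width}.

\smallskip
{\bf Step 3.} \emph{The set $E$ satisfies {\rm(B)}.}

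Otherwise there is a set $F$ with $P(F)<W$ and $F\sd E\Subset B_r(x)$ for some $x$. If $P(E)<W$, we take $F=E$. We will show that $\tau(F)=i$ for both $i=0$ and $i=1$, which is absurd. Fix $i$. By the continuity of $\tau$ on each $\cC_L$ with $L<W$, it is enough to find sets $F_k$ with
\begin{equation}\label{eq:goal}
F_k\to F,\qquad\limsup_{k\to\infty} P(F_k)<W,\qquad\tau(F_k)=i.
\end{equation}

Since $E\in K_i$, there are $E_k\to E$ with $P(E_k)<W$ and $\tau(E_k)=i$. We may assume that $\mu_{E_k}$ converges weakly to a measure $\mu$ on $M$. Then $\mu\ge\mu_E$ and $\mu(M)\le W$. If $\mu(M)<W$, then $F=E$, and $F_k=E_k$ satisfies \eqref{eq:goal}.

Suppose that $\mu(M)=W$. There is a point $y$ such that, for all $s<r$ close to $r$, the ball $B=B_s(y)$ satisfies
\[
F\sd E\Subset B\qquad\text{and}\qquad\mu_F(B)<\mu(B).
\]
Indeed, if $P(E)<W$, take any $y$ in the support of the nonzero measure $\mu-\mu_E$. If $P(E)=W$, take $y=x$ and use $\mu_F(B)<\mu_E(B)$.

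Choose such an $s$ for which \eqref{eq:glue} holds, and put $F_k=(F\cap B)\cup(E_k\setminus B)$. Then $F_k\to F$. Since $M\setminus B$ is closed,
\[
\limsup_{k\to\infty}P(F_k)\le\mu_F(B)+\mu(M\setminus B)<\mu(M)=W.
\]
Finally, $F_k$ and $E_k$ differ only in $B$, so $\tau(F_k)=\tau(E_k)=i$ for large $k$ by Step 1. This proves \eqref{eq:goal}.
\end{proof}

\section{Stable free boundary minimal hypersurfaces}\label{sec:stable}

In this section we prove a compactness lemma, a Bernstein theorem and the resulting curvature estimate. They are variants of the main results of \cite{MW1}.

\subsection{Compactness under curvature bounds}
We begin with a maximum principle.

\begin{lemma}\label{lem:mp}
Let $S$ and $S'$ be FBMHs through $p$, written as in \eqref{eq:graph} with data $(J,\nu,u)$ and $(J',\nu',u')$. Suppose that near $p$ they are $C^1$ limits of graphs $S_k,S_k'\subset\Omega$ over the same respective domains, with $S_k\cap S_k'\subset\{p\}$. Then $S=S'$ near $p$.
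\end{lemma}

\begin{proof}
Restrict $u'$ to a small ball, so that $S_k'$ lies over the domain of $u$ for large $k$. Since $n\ge2$, the set $S_k'\setminus\{p\}$ is connected, so it lies on one side of $S_k$. Thus $T_pS'$ lies weakly on one side of $\nu^\perp$.

Suppose that $i\in J'\setminus J$. Then $\nu^\perp=\bd H_i$ by \eqref{eq:active}, and $S_k'$ contains points of $\bd H_i$ other than $p$. So $S_k'$ lies between $\bd H_i$ and $S_k$. In the limit $T_pS'\subset\bd H_i$, which contradicts $\nu'\perp N_i$. By symmetry, $J=J'$.

If $J\ne I$, then $\nu'=\pm\nu$ by \eqref{eq:active}. If $J=I$, then both vectors $\pm(\nu-\langle\nu,\nu'\rangle\nu')$ lie in $T_pS'$, and again $\nu'=\pm\nu$. So we may assume that $\nu'=\nu$ and $u'\ge u$.

Subtract the weak minimal surface equations of $u'$ and $u$. We find that $u'-u$ solves a linear uniformly elliptic equation in divergence form with bounded coefficients, for test functions which need not vanish on the faces. In suitable linear coordinates the faces lie in coordinate hyperplanes. Even reflection across them gives a nonnegative solution of an equation of the same kind in a full ball. It vanishes at $0$, so it vanishes identically by the Harnack inequality \cite[Theorem 8.20]{GT}.
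\end{proof}

\begin{lemma}\label{lem:compact}
Let $U$ be an open subset of $M$ or of a model cone. Let $g_k\to g$ smoothly, where on each component of the edge either all these metrics satisfy \eqref{dag} or all satisfy \eqref{ddag}. Let $\Sigma_k$ be stable FBMHs in $(U,g_k)$ with locally uniformly bounded area and curvature. Then a subsequence converges to a stable FBMH in $(U,g)$, possibly empty. The convergence is locally graphical in $C^2$, with finite multiplicity.
\end{lemma}

\begin{proof}
Work in a chart at a point of $U$. For a unit vector $e$, let $J(e)=\{i\in I:e\perp N_i(0)\}$. Suppose that $k$ is large, that $y\in\Sigma_k$ is close to $0$, and that the normal at $y$ is close to $e$. By the curvature bound, the normal stays close to $e$ on an intrinsic ball about $y$ whose radius does not depend on $k$ or $y$. By \eqref{eq:active}, a face which meets this ball is active there exactly when it belongs to $J(e)$. Hence projection along $e$ is a local diffeomorphism from the ball to the convex set $\Omega_{J(e)}\cap e^\perp$. Lifting line segments gives a graph of definite size through $y$.

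Finitely many vectors $e$ suffice, since the sphere is compact. So there are $0<\eps'\ll\eps$ such that, for large $k$, every point of $\Sigma_k\cap\mB_{\eps'}$ lies on a graph in $\Sigma_k$ over one of the sets $\Omega_{J(e)}\cap e^\perp\cap\mB_{2\eps}$, with small slope and bounded Hessian. Each such graph meets $\mB_\eps$ in a component of $\Sigma_k\cap\mB_\eps$ of area at least $c\eps^n$. The number of these components is therefore bounded.

By Theorem \ref{thm:schauder}, they subconverge in $C^2$ to FBMHs. By Lemma \ref{lem:mp}, two of the limits coincide near any common point. Thus their union is a FBMH, with locally constant multiplicity. Inequality \eqref{eq:stable} passes to the limit with the multiplicity as a weight, and the weight cancels on each component.
\end{proof}

\subsection{A Bernstein theorem with one singular point}

\begin{theorem}\label{thm:bernstein}
Let $2\le n\le5$ and let $\Omega\subset\R^{n+1}$ be a model cone with the flat metric. Let $\Sigma$ be a stable FBMH in $\Omega\setminus\{0\}$ with $\mH^n(\Sigma\cap\mB_s)\le\Lambda s^n$ for all $s>0$. Then $A\equiv0$.

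If $\Sigma$ is also a nonempty cone, then $\overline\Sigma$ is a FBMH in $\Omega$ of the form $\Omega_J\cap\nu^\perp$, where $J=\{i\in I:\nu\perp N_i\}$.
\end{theorem}

\begin{proof}
Simons' identity and the refined Kato inequality \cite{SSY} read
\[
\tfrac12\Delta|A|^2=|\nabla A|^2-|A|^4,\qquad|\nabla A|^2\ge\big(1+\tfrac2n\big)\big|\nabla|A|\big|^2 .
\]
Hence $v=(|A|^2+\eps)^{1/2}$ satisfies $v\Delta v+|A|^2v^2\ge\frac2n|\nabla v|^2$. With $\sigma=\frac{n-2}2$ and $w=v^\sigma$, it follows that
\[
w\Delta w+\sigma|A|^2w^2\ge\big(1-\tfrac2n\big)|\nabla w|^2 .
\]
Near a face point of $\Sigma$, reflection in the active face extends $\Sigma$ to a smooth minimal hypersurface. So the co-normal derivative of $w$ vanishes there.

Let $f$ be Lipschitz, with compact support away from the edge of $\Sigma$. Multiply the last inequality by $f^2$, integrate by parts, and apply \eqref{eq:stable} to $fw$. This gives
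\[
\big(2-\tfrac2n\big)\int f^2|\nabla w|^2\le\sigma\int|\nabla(fw)|^2-2\int fw\,\langle\nabla f,\nabla w\rangle .
\]
For $2\le n\le5$ we have $\sigma<2-\frac2n$. So Young's inequality yields $\int f^2|\nabla w|^2\le C\int w^2|\nabla f|^2$. Applying \eqref{eq:stable} to $fw$ again and letting $\eps\to0$, we obtain
\[
\int|A|^nf^2\le C\int|A|^{n-2}|\nabla f|^2 .
\]
Since $|A|$ is locally bounded and the edge has zero capacity, this holds for all compactly supported Lipschitz $f$ on $\Sigma$. For $f\ge0$, replace $f$ by $f^{n/2}$ and use H\"older's inequality to get
\[
\int|A|^nf^n\le C\int|\nabla f|^n .
\]
Take $f=\big(1-T^{-1}\big|\log|x|\big|\big)_+$. By the area bound, the right side is at most $C\Lambda T^{1-n}$. Letting $T\to\infty$ gives $A\equiv0$.

Now let $\Sigma$ be a cone. Each component $S$ lies in a hyperplane $\nu^\perp$. Put $J=\{i:\nu\perp N_i\}$. By \eqref{eq:active}, $S$ is open and closed in the connected set $(\Omega_J\cap\nu^\perp)\setminus\{0\}$. So $\overline S=\Omega_J\cap\nu^\perp$, and this is a FBMH in $\Omega$. The closures of two different components would meet only at $0$. Lemma \ref{lem:mp}, applied to constant sequences, excludes this.
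\end{proof}

\subsection{Curvature estimates}

\begin{proposition}\label{prop:curv}
For each $\Lambda$ there is $C=C(M,\Lambda)$ with the following property. If $2t\le t_0$ and $\Sigma\ni y$ is a stable FBMH in $B_{2t}(y)$ of area at most $\Lambda t^n$, then $|A|(y)\le C/t$.
\end{proposition}

\begin{proof}
Suppose that $t_k|A_{\Sigma_k}|(y_k)\to\infty$ along a sequence of such data. Let $z_k$ maximize $(t_k-\dist(\cdot,y_k))|A_{\Sigma_k}|$ on $\Sigma_k\cap\overline B_{t_k}(y_k)$. Put
\[
\lambda_k=|A_{\Sigma_k}|(z_k),\qquad s_k=\tfrac12\big(t_k-\dist(z_k,y_k)\big).
\]
Then $\lambda_ks_k\to\infty$, and $|A_{\Sigma_k}|\le2\lambda_k$ on $B_{s_k}(z_k)$.

We may assume that $z_k\to p$, and we work in a chart at $p$. After passing to a subsequence, $\lambda_k\dist(z_k,\bd H_i)$ is bounded for $i$ in some set $J\subset I$ and tends to infinity for the other $i$. Dilate by $\lambda_k$ about the point of $\bigcap_{i\in J}\bd H_i$ nearest to $z_k$. On each compact set the rescaled domain is eventually $\Omega_J$, and the rescaled metrics converge smoothly to $\delta$.

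By \eqref{eq:growth} and Lemma \ref{lem:compact}, the rescaled hypersurfaces subconverge in $C^2$ to a stable FBMH in $\Omega_J$ with Euclidean area growth. It has $|A|=1$ at some point, contrary to Theorem \ref{thm:bernstein}.
\end{proof}

\section{Regularity}\label{sec:reg}

We now show that each alternative in Theorem \ref{thm:alt} leads to a FBMH in $M$.

\subsection{Regularity of local minimizers}

\begin{proposition}\label{prop:min}
If $E$ is an $L^1$-local minimizer in $U$, then $\Sigma_E\cap U$ is a proper stable FBMH in $U$, and its area is $\mu_E(U)$.
\end{proposition}

\begin{proof}
We use two standard facts about tangent cones.
\begin{itemize}
\item[(i)] At $p\in\Sigma_E\cap U$, a sequence of blow-ups of $E$ converges to a minimizing cone $K$ in the flat model cone $\Omega$, with $0\in\Sigma_K$. The reduced boundaries converge as varifolds.
\item[(ii)] A tangent cone of $K$ at $y\in\Sigma_K\setminus\{0\}$ is a product $K'\times\R y$, where $K'$ is a minimizing cone in a model cone of one dimension less.
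\end{itemize}
Their usual proofs \cite[Chapters 21 and 28]{Maggi} rely on cutting and pasting, the relative isoperimetric inequality and monotonicity. By \eqref{eq:glue} and \eqref{eq:mono} they apply equally to the relative perimeter in $\Omega$; see also \cite[Section 9]{EL}.

Call $K$ \emph{flat} if $\Sigma_K=\Omega\cap\nu^\perp$ with $\nu\perp N_i$ for all $i\in I$. If the cone in (i) is flat, then $\Sigma_E$ is a proper FBMH near $p$, by Theorems \ref{thm:allard} and \ref{thm:schauder}.

Moreover, $\Sigma_E$ is stable in any open subset of $U$ in which it is a proper FBMH. Indeed, let $\nu$ be the outward normal of $E$, and let $f$ be smooth with compact support away from the edge. Then $f\nu$ extends to a vector field tangent to $\bd M$, and \eqref{eq:stable} says that the second variation along its flow is nonnegative.

It remains to show that every minimizing cone $K$ with $\Sigma_K\ne\emptyset$ is flat when $1\le n\le5$. We argue by induction on $n$.

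If $n=1$, then $\Sigma_K\setminus\{0\}$ is a finite union of rays in $\interior(\Omega)$. Two adjacent rays at an angle less than $\pi$ can be shortened by cutting the corner. A ray adjacent to a side of $\Omega$, at an angle less than $\pi/2$, can be shortened by dropping a perpendicular to that side. This leaves only a line in the plane and the perpendicular ray in a half-plane. Both are flat.

If $n\ge2$, then by (ii) and the induction hypothesis, $K$ has a flat tangent cone at every point of $\Sigma_K\setminus\{0\}$. So $\Sigma_K\setminus\{0\}$ is a proper stable FBMH. Theorem \ref{thm:bernstein} gives $\Sigma_K=\Omega_J\cap\nu^\perp$. If $J\ne I$, then $\Sigma_K\subset\bd\Omega$ by \eqref{eq:active}, which is impossible since $\mu_K(\bd\Omega)=0$. Hence $K$ is flat.
\end{proof}

\subsection{Removing a point singularity}

\begin{proposition}\label{prop:remove}
If $\Sigma$ is a stable FBMH of finite area in $M\setminus\{p\}$, then $\overline\Sigma$ is a FBMH in $M$.
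\end{proposition}

\begin{proof}
We may assume that $p\in\overline\Sigma$, and we work in a chart at $p$.

\smallskip
{\bf Step 1.} \emph{Tangent cones at $p$.}

Cutting off a field $\varphi(|x|)x$ in $\mB_\eps$ changes the first variation by at most $C\mH^n(\Sigma\cap\mB_\eps)$, which tends to zero with $\eps$. So \eqref{eq:mono} holds for $\Sigma$. In particular, $s^{-n}\mH^n(\Sigma\cap\mB_s)$ has a finite limit $\Theta$ as $s\to0$. Proposition \ref{prop:curv} now gives $|A|(x)\le C/|x|$.

Let $t_k\to0$. By Lemma \ref{lem:compact}, $t_k^{-1}\Sigma$ subconverges to a stable FBMH in the flat $\Omega\setminus\{0\}$. Counted with multiplicity, the limit has area $\Theta s^n$ in every $\mB_s$, so it is a cone. It is nonempty if $t_k=|y_k|$ with $y_k\in\Sigma$. Hence $\Theta>0$, and every such limit is nonempty. By Theorem \ref{thm:bernstein}, its closure has the form $\Omega_J\cap\nu^\perp$.

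\smallskip
{\bf Step 2.} \emph{Extension across $p$.}

By Step 1, for every small $t$ the set $\Sigma\cap\{t/2<|x|<2t\}$ is a finite union of disjoint graphs which, after rescaling, are $C^1$-close to one cone $\Omega_J\cap\nu^\perp$. The graphs are single-valued because the sheets are ordered by height. Each graph overlaps exactly one graph at each nearby scale, and the two have the same active faces. So for small $s$, each component $S$ of $\Sigma\cap\mB_s$ consists of one graph at every scale, with a set $J$ of active faces that does not depend on the scale.

Thus $S$ is a proper FBMH in $(\Omega_J\cap\mB_s)\setminus\{0\}$. It is stationary with free boundary in all of $\Omega_J\cap\mB_s$, because cutting off a vector field in $\mB_\eps$ costs $O(\eps^{n-1})$. Its tangent cones at $0$ have the form $\Omega_J\cap\nu^\perp$ with multiplicity one. Theorems \ref{thm:allard} and \ref{thm:schauder}, applied in $\Omega_J$, show that $S\cup\{0\}$ is a FBMH.

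The closures of two different components would meet only at $0$, which Lemma \ref{lem:mp} excludes. So $\overline\Sigma=S\cup\{0\}$ near $p$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:alt}. If (B) holds for some $r$, then by Proposition \ref{prop:min} the set $\Sigma_E$ is a proper FBMH in $M$ of area $W>0$.

Otherwise (A) holds along a sequence $r_k\to0$, with sets $E_k$ and centers $x_k\to p$. By Proposition \ref{prop:min},
\[
\Sigma_k=\Sigma_{E_k}\setminus\overline B_{r_k}(x_k)
\]
is a stable FBMH in $M\setminus\overline B_{r_k}(x_k)$ of area at most $W$. By Proposition \ref{prop:curv} and Lemma \ref{lem:compact}, a subsequence converges to a stable FBMH $\Sigma$ in $M\setminus\{p\}$ of area at most $W$. Each $\Sigma_k$ contains a point outside $B_\rho(x_k)$, so $\Sigma$ is nonempty. By Proposition \ref{prop:remove}, $\overline\Sigma$ is a FBMH in $M$.
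\end{proof}

\appendix

\section{Elliptic regularity at the edge}\label{sec:elliptic}

This appendix is independent of Sections \ref{sec:minmax}--\ref{sec:reg}. It is the only place where \eqref{dag} and \eqref{ddag} are used beyond the inequality $\theta\le\pi/2$. For a model cone $D\subset\R^n$ we write $D_r=D\cap\mB_r$.

\begin{theorem}\label{thm:schauder}
Let $g$ be a smooth metric on $\Omega=D\times\R$ for which the edge, if there is one, satisfies \eqref{dag} or \eqref{ddag}. Suppose that the graph of $u\in C^{1,\beta}(D_1)$ is stationary with free boundary. Then $u$ is smooth away from the edge of $D$, and
\[
\|u\|_{C^{2,\alpha}(D_{1/2})}\le C.
\]
The constants $\alpha\in(0,1)$ and $C$ depend only on $D$ and $\beta$, on bounds for $\|u\|_{C^{1,\beta}}$, $\|g\|_{C^4}$ and $\|g^{-1}\|_{C^0}$, and in case \eqref{dag} on an upper bound $\theta_0<\pi/2$ for the angle.
\end{theorem}

\begin{proof}
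The area of a graph is $\int\cF(x,u,Du)$, for a smooth function $\cF(x,z,p)$ with $\cF_{pp}>0$. Writing $\cF[u]=\cF(x,u,Du)$, we have
\begin{equation}\label{eq:weak}
\int_D\cF_p[u]\cdot D\phi+\cF_z[u]\phi=0\qquad\text{for all }\phi\in C^1_c(\mB_1).
\end{equation}
Away from the edge, smoothness and the estimate are classical. So we assume that $D$ is a wedge. Put $\lambda=\min\{3,\pi/\theta_0\}$ in case \eqref{dag}, and $\lambda=3$ in case \eqref{ddag}. Fix an irrational $\alpha$ with $0<\alpha<\min\{\beta,\lambda-2\}$.

Let $a\in D_{3/4}$ be an edge point. In Steps 1--3 we find a quadratic polynomial that approximates $u$ to order $2+\alpha$ at $a$. In these steps we use affine coordinates on $\R^n$ in which $a=0$ and the metric induced on the graph is Euclidean at $0$. Then $\cF_{pp}[u](0)$ is a positive multiple of the identity. The normal $\nu$ of the graph at $\bar a=(a,u(a))$ is orthogonal to $N_\pm$. So $\nu$ is tangent to the edge, and $D$ has angle $\theta=\theta(\bar a)$ in these coordinates.

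\smallskip
{\bf Step 1.} \emph{An approximate solution.}

We look for a trace-free symmetric bilinear form $b$ on $\nu^\perp$ with
\begin{equation}\label{eq:jet}
b(N_\pm,v)+h_\pm(\nu,v)=0\qquad\text{for all }v\in\nu^\perp\cap N_\pm^\perp .
\end{equation}
Split $\nu^\perp=\Pi\oplus Y$ orthogonally, where $\Pi$ is spanned by $N_+$ and $N_-$. The conditions with $v\in Y$ define $b$ on $\Pi\times Y$, and we put $b=0$ on $Y\times Y$. It remains to find a trace-free form on $\Pi$ with
\[
b(N_\pm,\eta_\pm)=-h_\pm(\nu,\eta_\pm).
\]
These are two linear equations in two unknowns. If $\theta<\pi/2$, they are independent, since a nonzero trace-free form on a plane cannot have both $N_+$ and $N_-$ as eigenvectors. If $\theta=\pi/2$, then $\eta_\pm=N_\mp$, and the two equations coincide by \eqref{ddag}. In both cases there is a solution with $|b|\le C$.

Let $Q$ be the quadratic polynomial whose graph is tangent to that of $u$ at $\bar a$ and whose unit normal $\nu_Q$ has covariant derivative $b$ there. Its graph has mean curvature $O(|x|)$. The left side of \eqref{eq:jet} is the derivative of $\langle\nu_Q,N_\pm\rangle$ along $v$, so $\langle\nu_Q,N_\pm\rangle=O(|x|^2)$ on the corresponding face. The first variation formula gives
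\begin{equation}\label{eq:approx}
\int_D\cF_p[Q]\cdot D\phi+\cF_z[Q]\phi=\int_DO(|x|)\,\phi+\int_{\bd D}O(|x|^2)\,\phi .
\end{equation}

\smallskip
{\bf Step 2.} \emph{Comparison with the Neumann problem.}

Put $w=u-Q$ and $\|f\|_r=(r^{-n}\int_{D_r}|f|^2)^{1/2}$. On $D_r$ we have $|w|\le Cr^{1+\alpha}$ and $|Dw|\le Cr^\alpha$. Hence, with a constant $c>0$,
\[
\cF_p[u]-\cF_p[Q]=c\,Dw+O(r^\alpha|Dw|+r^{1+\alpha}),\qquad\cF_z[u]-\cF_z[Q]=O(r^\alpha).
\]
Subtract \eqref{eq:approx} from \eqref{eq:weak}, and use the Poincar\'e and trace inequalities. For $\phi\in H^1(D_r)$ vanishing on $D\cap\bd\mB_r$, we get
\[
r^{-n}\Big|\int_{D_r}Dw\cdot D\phi\Big|\le Cr^\alpha\big(\|Dw\|_r+r\big)\|D\phi\|_r .
\]
Let $\psi$ minimize the Dirichlet energy on $D_r$ among functions equal to $w$ on $D\cap\bd\mB_r$. Taking $\phi=w-\psi$ gives
\begin{equation}\label{eq:compare}
\|D(w-\psi)\|_r\le Cr^\alpha\big(\|Dw\|_r+r\big).
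\end{equation}

The function $\psi$ is harmonic, with zero Neumann data on the faces. Expand it in Neumann eigenfunctions of $D\cap S^{n-1}$. This writes $\psi$ as a sum of homogeneous solutions whose gradients are mutually orthogonal on every $D_s$. In cylindrical coordinates $(\varrho,\omega,y)$, with $0\le\omega\le\theta$ and $y\in\R^{n-2}$, these solutions can be taken of the form
\[
\varrho^{j\pi/\theta}\cos(j\pi\omega/\theta)\,q(\varrho^2,y),\qquad j=0,1,2,\dots,
\]
with $q$ a polynomial. Indeed, the restrictions of such expressions span a dense subspace of $L^2(D\cap S^{n-1})$, and for fixed $j$ and bounded degree they span a finite-dimensional space invariant under the spherical Laplacian.

If $j=0$ or $\theta=\pi/2$, these solutions are polynomials. Otherwise their degree is at least $\pi/\theta\ge\lambda$. So the solutions of degree less than $\lambda$ span a space $\cP$ of harmonic polynomials of degree at most two, with zero Neumann data. By orthogonality,
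\[
\min_{R\in\cP}\|D(\psi-R)\|_s\le(s/r)^{\lambda-1}\min_{R\in\cP}\|D(\psi-R)\|_r\qquad\text{for }s<r.
\]
Together with \eqref{eq:compare}, this shows that $e(r)=\min_{R\in\cP}\|D(w-R)\|_r$ satisfies
\begin{equation}\label{eq:decay}
e(s)\le(s/r)^{\lambda-1}e(r)+C(r/s)^{n/2}r^\alpha\big(\|Dw\|_r+r\big).
\end{equation}

\smallskip
{\bf Step 3.} \emph{Iteration.}

Suppose that $\|Dw\|_r\le Cr^\gamma$ for all small $r$, where $0<\gamma\le1$ and $\kappa:=\gamma+\alpha\ne1$. Since $\kappa<\lambda-1$, iterating \eqref{eq:decay} with a fixed small ratio $s/r$ gives $e(r)\le Cr^\kappa$. So the minimizing polynomials $R_r$ satisfy
\[
|DR_r(0)-DR_{r/2}(0)|+r|D^2R_r-D^2R_{r/2}|\le Cr^\kappa .
\]
Also $DR_r(0)\to0$, because $\|DR_r\|_r\le\|Dw\|_r\to0$. Summing over dyadic scales gives $|DR_r(0)|\le Cr^\kappa$ and $r|D^2R_r|\le Cr^{\min\{1,\kappa\}}$. Therefore
\[
\|Dw\|_r\le Cr^{\min\{1,\kappa\}}.
\]

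Starting from $\gamma=\alpha$, we reach $\gamma=1$ in finitely many steps; the value $\kappa=1$ never occurs because $\alpha$ is irrational. One more step, with $\kappa=1+\alpha$, shows that $D^2R_r$ converges at the rate $r^\alpha$ to the Hessian of a homogeneous quadratic $R\in\cP$. The polynomial $Q_a=Q+R$ has bounded coefficients and satisfies
\begin{equation}\label{eq:pointwise}
\|D(u-Q_a)\|_r\le Cr^{1+\alpha},\qquad\|u-Q_a\|_r\le Cr^{2+\alpha}.
\end{equation}
The second bound follows from the first by the Poincar\'e inequality on dyadic scales, since $u(a)=Q_a(a)$.

\smallskip
{\bf Step 4.} \emph{H\"older continuity of $D^2u$.}

We return to the original coordinates. Away from the edge, the minimal surface equation and the conditions $\langle\nu,N_\pm\rangle=0$ take the form
\[
c^{ij}D_{ij}u=f\ \text{ in }D_1,\qquad\xi_\pm\cdot Du=f_\pm\ \text{ on the faces}.
\]
This problem is uniformly elliptic and oblique. The coefficients $c^{ij}$ and $f$ are smooth functions of $(x,u,Du)$, so they are $C^{0,\alpha}$ in $x$ up to the edge. The coefficients $\xi_\pm$ and $f_\pm$ are smooth functions of $(x,u)$ alone, so they are $C^{1,\alpha}$.

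The function $u-Q_a$ solves the same linear problem with data $f-c^{ij}D_{ij}Q_a$ and $f_\pm-\xi_\pm\cdot DQ_a$. These are bounded in $C^{0,\alpha}$ and $C^{1,\alpha}$ respectively. They are also $O(|x-a|^\alpha)$ and $O(|x-a|^{1+\alpha})$ respectively. This follows from Step 1, the bound $|u-Q|\le C|x-a|^{1+\alpha}$, and the fact that $R$ solves the homogeneous problem with coefficients frozen at $a$.

Let $x\in D_{1/2}$ be at a small distance $d>0$ from the edge, and let $a$ be the nearest edge point. For a fixed small $c>0$, the ball of radius $2cd$ about $x$ meets at most one face. Apply the scaled interior and oblique Schauder estimates \cite[Chapter 6]{GT} to $u-Q_a$ in this ball. By interpolation, the supremum norm in these estimates may be replaced by the $L^2$ mean, which \eqref{eq:pointwise} controls. We obtain
\begin{equation}\label{eq:whitney}
|D^2u(x)-D^2Q_a|\le Cd^\alpha,\qquad[D^2u]_{\alpha;\,D\cap\{|\cdot-x|<cd\}}\le C.
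\end{equation}
For two edge points $a$ and $a'$, comparing \eqref{eq:pointwise} at radii of order $|a-a'|$ gives
\begin{equation}\label{eq:along}
|D^2Q_a-D^2Q_{a'}|\le C|a-a'|^\alpha .
\end{equation}

Now take a second point $x'$, with corresponding $d'$ and $a'$. If $|x-x'|<cd$, use the second bound in \eqref{eq:whitney}. Otherwise $d$, $d'$ and $|a-a'|$ are all at most $C|x-x'|$, and we use the first bound together with \eqref{eq:along}. In both cases $|D^2u(x)-D^2u(x')|\le C|x-x'|^\alpha$, which completes the proof.
\end{proof}

\end{document}
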